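\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\dd}{{\partial\mkern-9.5mu/}}
\newcommand{\dirac}{{\mathcal{D}\mkern-11mu/}}
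\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\title[Equivariant lattice homology via spectral flow]{Equivariant lattice homology for Seifert homology 3-spheres via spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Park and Taniguchi constructed an $S^1\times\Z_p$-equivariant map from a lattice model to the Seiberg--Witten Floer spectrum of a Seifert homology $3$-sphere, and proved that it is an equivalence once the $\Z_p$-action is forgotten. We give a short direct proof of their theorem, which produces an equivalence with the action retained. Flattening the Chern--Simons functional in the direction of the contact form removes every irreducible solution, and the Conley index of what remains is the lattice model. The proof uses neither Bauer--Furuta maps, nor gluing, nor the nonequivariant case of the theorem.
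\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten Floer spectrum of a rational homology $3$-sphere was defined by Manolescu~\cite{Man03} as a Conley index. For boundaries of almost rational plumbings, Dai--Sasahira--Stoffregen~\cite{DSS23} identified it with a union of spheres determined by N\'emethi's computation sequence~\cite{Nem05}. Kang--Park--Taniguchi~\cite{KPT25} refined this model for Seifert manifolds so that it records the action of a subgroup $\Z_p$ of the Seifert circle. They assemble a comparison map from relative Bauer--Furuta invariants. This takes an equivariant gluing theorem, equivariant adjunction relations and a fixed-point calculation of Dirac indices. That the map is an $S^1$-equivalence is then deduced from~\cite{DSS23}, which rests in turn on a surgery exact triangle for Floer spectra.

The aim of this paper is to replace that chain of arguments by a direct computation of the Conley index. We prove the following form of the main theorem of~\cite{KPT25}.

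\begin{thm}[see Theorem~\ref{thm:torus}]\label{thm:main}
Let $Y$ be a Seifert fibered rational homology sphere over $S^2$, oriented as the boundary of its negative-definite plumbing $W_\Gamma$. Let $p$ be a prime not dividing $|H_1(Y;\Z)|$, let $\Z_p$ act through the Seifert circle, and let $\tilde\s$ be a $\Z_p$-equivariant $\Spinc$ structure on $Y$. A combinatorial algorithm gives an equivariant $\Spinc$ computation sequence $\gamma=(\s_1,\s_2,\dots)$ on $W_\Gamma$ and a lattice homotopy type $\cH_{S^1\times\Z_p}(\Gamma,\gamma)$, and there is an $S^1\times\Z_p$-equivariant stable homotopy equivalence
\[
\mathcal T\colon\bigl(\ind^t_{\Z_p}\dirac_{W_\Gamma,\s_1}\bigr)^+\wedge\cH_{S^1\times\Z_p}(\Gamma,\gamma)\longrightarrow SWF_{S^1\times\Z_p}(Y,\tilde\s).
\]
As an $S^1$-spectrum, the source is the ordinary lattice homotopy model.
\end{thm}

The sequence, the model and the normalization are those of~\cite{KPT25}. The conclusion is stronger, since there $\mathcal T$ is only shown to be an $S^1$-equivalence. We therefore obtain the fixed-point sets as well as the Borel cohomology.

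\begin{cor}\label{cor:main}
Up to a grading shift, $SWF_{S^1\times\Z_p}(Y,\tilde\s)$ and $\cH_{S^1\times\Z_p}(\Gamma,\gamma)$ have isomorphic Borel cohomology modules with $\Z_p$ coefficients. Up to suspension, they have equivalent geometric fixed-point spectra for every closed subgroup of $S^1\times\Z_p$.
\end{cor}

Here is the idea. The contact form $\eta$ of $Y$ is an eigenform of $*d$ with positive eigenvalue. Parametrize the line $\R\eta$ of connections by a coordinate $t$. After a constant shift, the Dirac operators along this line have kernel only at integers $t=n$, and the spectral flow at $n$ is N\'emethi's number $\Delta(n)$. An irreducible solution can lie over $t=n$ only if the slope of the Chern--Simons functional there has the sign opposite to $\Delta(n)$. We make the functional constant on a long segment of the line. The maximal bounded invariant set is then the segment itself. Its Conley index is the union of the compactified negative eigenspaces along the segment, and this union is the lattice model.

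Several ingredients come from earlier work. The splitting of the Dirac operator into vertical and horizontal parts, and the integration by parts in Lemma~\ref{lem:critical}, are due to Mrowka--Ozsv\'ath--Yu~\cite{MOY97}. Nicolaescu~\cite{Nic99} used Fourier modes along the fibers to compute spectral flow and eta invariants. The equations of~\cite{MOY97} have been used to compute Floer spectra in~\cite[Section~8]{KLS18} and by Baraglia--Hekmati~\cite{BH26}, who treat the base $\R\mathrm P^2$, where there are no irreducible solutions to remove. The principle that, without irreducibles, Floer theory is governed by a family of Dirac operators appears in~\cite{KM07,Lin22,LL25}, for families of flat connections. A resemblance between the lattice model and~\cite{MOY97} is pointed out in~\cite{DSS23}. The vanishing argument in Proposition~\ref{prop:flow} is a localization in the manner of Witten~\cite{Wit82}. What we add is the flattening, and the resulting identification of the Conley index.

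The method needs the circle action, so it does not cover all the almost rational graphs of~\cite{DSS23}. We also do not claim that our $\mathcal T$ restricts to Bauer--Furuta maps on the vertex spheres, which is a feature of the proof in~\cite{KPT25} rather than of its statement.

\section{Background materials}

\subsection{Notations}

We use the following conventions.
\begin{itemize}
\item $\Gamma$ is the normalized star-shaped negative-definite graph of $Y$, with central node $v_0$. The sphere of a node $v$ is $S_v$. We identify $H_2(W_\Gamma;\Z)$ with $\Z V(\Gamma)$, regard $H^2(W_\Gamma;\Z)$ as a subgroup of $\Q V(\Gamma)$, and order both coefficientwise.
\item $\T$ is the Seifert circle and $\xi$ is its generating vector field, of period $2\pi$. The action extends to $W_\Gamma$ and preserves a complex structure in which the $S_v$ are invariant curves. It fixes $S_{v_0}$, has weight one on the normal bundle of $S_{v_0}$, and has no fixed points outside $\bigcup_vS_v$; see~\cite{Orl72}. The canonical class $K$ satisfies $K\cdot v=-v\cdot v-2$.
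\item $G=S^1\times\T$, where $S^1$ is the group of constant gauge transformations. On $\C_{[n]}$ the element $(u,z)\in G$ acts by $uz^n$. The one-point compactification of $E$ is $E^+$.
\item A section $\phi$ of an equivariant bundle has \emph{weight $n$} if $z\cdot\phi=z^n\phi$ for all $z\in\T$. Its Lie derivative is then $\cL_\xi\phi=-in\phi$. We put $\sw=i\cL_\xi$.
\item Clifford multiplication on $Y$ satisfies $\rho(e_1)\rho(e_2)\rho(e_3)=1$ on oriented orthonormal frames. For a real $1$-form $a$ we write $\sigma(a)=i\rho(a)$, which is Hermitian.
\item $\ind^{\mathrm{APS}}$ is the equivariant index with the boundary condition that the nonpositive spectral part vanishes, for a connection that is flat near the boundary. For an invertible boundary operator, this boundary condition gives the $L^2$ index on the manifold with a cylindrical end. Changing the boundary operator adds the equivariant spectral flow to the index~\cite{APS}.
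\end{itemize}

\subsection{Computation sequences and $\Delta$-sequences}\label{subsec:sequence}

Fix a $\Spinc$ structure $\s$ on $Y$. We need three combinatorial facts.

\begin{prop}[{\cite[Lemmas 5.4, 7.6, 7.7 and 9.1]{Nem05}}]\label{prop:nemethi}
\leavevmode
\begin{enumerate}
\item Consider the classes $y\in H^2(W_\Gamma;\Z)$ such that $K+2y$ is the Chern class of an extension of $\s$ and $y\cdot v\le0$ for all $v$. They have a least element $l'$.
\item For $i\ge0$, consider the $x\in\Z V(\Gamma)$ with central coefficient $i$ and $(l'+x)\cdot v\le0$ for all $v\ne v_0$. They have a least element $x(i)$, and $x(0)=0$.
\item Start at $x=x(i)+v_0$. As long as some $v\neq v_0$ has $(l'+x)\cdot v>0$, replace $x$ by $x+v$. This process stops at $x(i+1)$, and $(l'+x)\cdot v=1$ at each of these steps.
\end{enumerate}
\end{prop}

The resulting path from $0$ through $x(1),x(2),\dots$ is the \emph{computation sequence}. Its steps $x(i)\to x(i)+v_0$ are called \emph{central}. The \emph{$\Delta$-sequence} is
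\[
\Delta(i)=1-(l'+x(i))\cdot v_0.
\]

It will help to continue the path backwards. The intersection form is nondegenerate on the arms, so there is a cycle $Z\in\Z V(\Gamma)$ with central coefficient $P>0$ and $Z\cdot v=0$ for all $v\ne v_0$. Negative definiteness gives $Z\cdot v_0<0$. Translation by $Z$ preserves the inequalities in (2) and the rule in (3). Hence (2) and (3) hold for every $i\in\Z$, and
\[
x(i+P)=x(i)+Z,\qquad \Delta(i+P)>\Delta(i).
\]
If $\Delta(n)>0$, then $l'+x(n)$ is one of the classes in (1), so $x(n)\ge0$ and $n\ge0$. We may therefore fix $N\ge1$ such that
\begin{equation}\label{eq:signs}
\Delta(n)\le0\quad\text{for }n<0,\qquad \Delta(n)\ge0\quad\text{for }n\ge N.
\end{equation}

Next we make the sequence equivariant. Let $M$ be the line bundle on $W_\Gamma$ with $c_1(M)=K+l'$. The $\T$-action lifts to $M$. Indeed, choose a connection with invariant curvature $F$. Since $b_1(W_\Gamma)=0$, the form $\iota_\xi F$ has a primitive, which lifts $\xi$ to a vector field preserving the connection. Adding a constant to the primitive makes the flow $2\pi$-periodic. We normalize the lift to have weight $-1$ over $S_{v_0}$.

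Let $\cO(x)$ be the equivariant line bundle of the invariant divisor $x\in\Z V(\Gamma)$. It is equivariantly trivial near $Y$, and its weight over $S_{v_0}$ is the central coefficient of $x$. With $\s_{\mathrm{can}}$ the $\Spinc$ structure of the complex structure, put
\[
\s(x)=\s_{\mathrm{can}}\otimes M\otimes\cO(x),\qquad\text{so that}\qquad c_1(\s(x))=K+2l'+2x.
\]
All the $\s(x)$ restrict to the same $\T$-equivariant lift of $\s$ on $Y$.

\begin{defn}
The \emph{equivariant $\Spinc$ computation sequence} $\gamma=(\s_1,\s_2,\dots)$ consists of the structures $\s(x)$ as $x$ runs through the computation sequence. Thus $\s_1=\s(0)$.
\end{defn}

\subsection{The equivariant Seiberg--Witten Floer homotopy type}\label{subsec:swf}

We recall the construction from~\cite{Man03,BH24}. Choose an invariant metric on $Y$ and an invariant $\Spinc$ connection $B_0$ with flat determinant. Let $S$ be the spinor bundle, and let $\dd_a=\dd_0+\sigma(a)$ be the Dirac operator of $B_0+ia$. Define a real $1$-form $q(\phi)$ by the pointwise formula $\langle q(\phi),a\rangle=\frac12\langle\sigma(a)\phi,\phi\rangle$, so that $|q(\phi)|=\frac12|\phi|^2$. For real functions $f$, integration by parts gives
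\begin{equation}\label{eq:gauge}
\operatorname{Re}\langle\dd_a\phi,if\phi\rangle_{L^2}=\langle q(\phi),df\rangle_{L^2}.
\end{equation}
This remains true when a real constant is added to $\dd_a$.

Write $q(\phi)=\pi q(\phi)+d\zeta(\phi)$, with $\pi q(\phi)$ coclosed and $\int_Y\zeta(\phi)=0$. On the Coulomb slice $V=\ker d^*\oplus\Gamma(S)$, the Seiberg--Witten flow is $\dot x=-\cX(x)$, where
\[
\cX(a,\phi)=\bigl(*da+\pi q(\phi),\ \dd_a\phi+i\zeta(\phi)\phi\bigr)=(l+c)(a,\phi),\qquad l=(*d,\dd_0).
\]
We use the Sobolev norms $\|x\|_m=\|(1+l^2)^{m/2}x\|_{L^2}$ and fix $k\ge5$. A \emph{bounded trajectory} is a solution defined for all times $\tau\in\R$ and bounded in $L^2_k$. Let $B(R)$ be the open $L^2_k$-ball of radius $R$. Let $V^\mu_\lambda$ be the sum of the eigenspaces of $l$ with eigenvalues in $(\lambda,\mu]$, and let $p^\mu_\lambda$ be the orthogonal projection onto it. Take $R$ large, and then $-\lambda$ and $\mu$ large. Then $I^\mu_\lambda$ is the $G$-equivariant Conley index of the maximal invariant set of $-(l+p^\mu_\lambda c)$ in $\overline{B(2R)}\cap V^\mu_\lambda$.

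After restricting the group to $S^1\times\Z_p$, the Floer spectrum and the topological index are
\begin{equation}\label{eq:swf}
SWF_{S^1\times\Z_p}=\Sigma^{-\mathbf n}\,\Sigma^{-V^0_\lambda}I^\mu_\lambda,\qquad \ind^t_{\Z_p}\dirac=\ind^{\mathrm{APS}}_{\Z_p}\dirac-\mathbf n.
\end{equation}
Here $\mathbf n\in R(\Z_p)\otimes\Q$ is the correction term of~\cite{KPT25}. It is chosen so that the equivariant index theorem~\cite{Don78} expresses $\ind^t_{\Z_p}$ by topological data. Since $\mathbf n$ enters the two sides of Theorem~\ref{thm:main} in the same way, we need no formula for it. A change of invariant metric suspends $\Sigma^{-V^0_\lambda}I^\mu_\lambda$ by the equivariant spectral flow of $\dd_0$ (\cite{Man03}, \cite[Section~3]{BH24}), and adds the same class to $\ind^{\mathrm{APS}}$. We may therefore use any convenient invariant metric.

From Conley theory~\cite{Con78,Flo87} we use two facts. The equivariant index is $\sN/\sL$ for any invariant index pair $(\sN,\sL)$. It is constant along a path of equivariant flows with a common isolating neighborhood.

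Call a path of $G$-equivariant vector fields $l+c_s$, $s\in[0,1]$, \emph{admissible} if, for every $m>3/2$, the map $(s,x)\mapsto c_s(x)$ is smooth from $[0,1]\times L^2_m(V)$ to $L^2_m(V)$ and bounded on bounded sets. Put $\theta=4/5$, and let $\Pi$ be the projection onto $\ker l$. An $L^2$-bounded solution of $\dot x+lx=y$ on $\R$ satisfies
\begin{equation}\label{eq:smoothing}
\sup_\tau\|x\|_{m+\theta}\le C_m\sup_\tau\bigl(\|y\|_m+\|\Pi x\|_0\bigr)\qquad(m\ge0).
\end{equation}
To see this, note that on the positive and negative spectral subspaces, $x$ is the convolution of $y$ with $\pm e^{-\tau l}$ over $\pm\tau>0$. On these subspaces $|l|^\theta e^{-|\tau||l|}$ has norm at most $C|\tau|^{-\theta}e^{-\varepsilon|\tau|}$, which is integrable. By~\eqref{eq:smoothing}, a bounded trajectory of an admissible field is bounded in every $L^2_m$. The next lemma is the argument of~\cite[Proposition~3]{Man03}, with a parameter.

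\begin{lem}\label{lem:continuation}
Suppose that all bounded trajectories of an admissible path $l+c_s$ lie in $B(R)$. For large $-\lambda$ and $\mu$, the set $\overline{B(2R)}\cap V^\mu_\lambda$ is an isolating neighborhood for every $-(l+p^\mu_\lambda c_s)$. In particular, the $G$-equivariant Conley index does not depend on $s$.
\end{lem}

\begin{proof}
Otherwise there are parameters $s_j\to s$, cutoffs $-\lambda_j,\mu_j\to\infty$, and approximate trajectories $x_j\colon\R\to\overline{B(2R)}$ with $\|x_j(0)\|_k=2R$. They are bounded in $L^2_{k+\theta}$ by~\eqref{eq:smoothing}, and their time derivatives are bounded in $L^2_{k-1}$. By Arzel\`a--Ascoli, a subsequence converges in $L^2_k$, locally uniformly in time. The projections tend strongly to the identity, so the limit is a bounded trajectory of $l+c_s$. It has norm $2R$ at time zero, a contradiction.
\end{proof}

The same proof shows that the smoothed projections of~\cite{Man03} give the same index as $p^\mu_\lambda$.

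\section{Equivariant Dirac indices}

\subsection{Indices along the computation sequence}

Let $\ind(x)\in R(\T)$ be the Dirac index of $\s(x)$, for a boundary condition that does not depend on $x$.

\begin{lem}\label{lem:step}
Noncentral steps do not change $\ind(x)$, and for every $i\in\Z$,
\[
\ind(x(i+1))-\ind(x(i))=-\Delta(i)[\C_{[i]}].
\]
\end{lem}

\begin{proof}
The class $[\cO(v)]-[\cO]\in K_\T(W_\Gamma,Y)$ is the pushforward of the normal bundle of $S_v$. By excision and the Thom isomorphism~\cite{AS68}, $\ind(x+v)-\ind(x)$ is the equivariant Dolbeault index of the restriction of $M\otimes\cO(x+v)$ to $S_v\cong\C\mathrm P^1$. This line bundle has degree $(l'+x)\cdot v-2$. At a noncentral step the degree is $-1$, so all its cohomology vanishes. At the central step from $x(i)$ the degree is $-1-\Delta(i)$, the circle fixes $S_{v_0}$, and the weight on the fibers is $-1+(i+1)=i$.
\end{proof}

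\subsection{Dirac operators along the contact form}\label{subsec:contact}

Let $\Sigma=Y/\T$ be the base orbifold. The rational Euler number of $Y$ is negative, so there is a connection form $\eta$, with $\eta(\xi)=1$, such that $\eta\wedge d\eta>0$. Choose a metric $g_\Sigma$ whose area form is a constant multiple of $d\eta$, scaled so that the metric $\eta^2+g_\Sigma$ on $Y$ has volume one. We use this metric from now on. Then
\[
d^*\eta=0,\qquad \|\eta\|_{L^2}=1,\qquad *d\eta=\kappa\eta\quad\text{for a constant }\kappa>0.
\]
We abbreviate $\sigma(\eta)$ to $\sigma$, and write $a^H$ for the horizontal part of a $1$-form $a$.

Following~\cite[Section~5]{MOY97}, give $TY=\R\xi\oplus\ker\eta$ the connection that is trivial on the first summand and pulled back from $\Sigma$ on the second. Lift it to a connection $\nabla^\circ$ on $S$ with the same determinant as $B_0$. For $\nabla=\nabla^\circ+ia$ and a local invariant oriented orthonormal frame $e_1=\xi,e_2,e_3$, put
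\[
D^V_a=\rho(e_1)\nabla_{e_1},\qquad D^H_a=\rho(e_2)\nabla_{e_2}+\rho(e_3)\nabla_{e_3}.
\]
Both operators are symmetric, and
\begin{equation}\label{eq:moy}
\dd_a=D^V_a+D^H_a+\delta,\qquad D^V_aD^H_a+D^H_aD^V_a=-\sigma\bigl((*da)^H\bigr),
\end{equation}
where $\delta$ is a real constant. For the first identity, the two connections on $TY$ differ by a tensor whose nonzero components have three distinct indices and equal $\pm\kappa/2$. This tensor contributes a constant multiple of $\rho(e_1)\rho(e_2)\rho(e_3)=1$. For the second, the left side is $\sum_{j=2,3}\rho(e_1)\rho(e_j)F_\nabla(e_1,e_j)$, and $\iota_\xi F_{\nabla^\circ}=0$.

The operator $\nabla^\circ_\xi-\cL_\xi$ commutes with Clifford multiplication, and it is parallel because $\iota_\xi F_{\nabla^\circ}=0$. It is therefore an imaginary constant $it_0$. We write coclosed $1$-forms as
\[
a=(t-t_0)\eta+b,\qquad t\in\R,\quad \langle b,\eta\rangle_{L^2}=0.
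\]
On the line $b=0$, the operator $\dd_a-\delta$ is
\[
D_t=\sigma\,(t-\sw)+D^H_0.
\]
Since $D^H_0$ commutes with $\sw$ and anticommutes with $\sigma$, we have
\begin{equation}\label{eq:square}
D_t^2=(t-\sw)^2+(D^H_0)^2.
\end{equation}
Thus $D_t$ is invertible for $t\notin\Z$. For $n\in\Z$, the space $\cK_n=\ker D_n$ consists of the weight $n$ spinors in $\ker D^H_0$. Put $d_n=\operatorname{tr}(\sigma|\cK_n)$. Let $\epsilon_n=\pm1$ be the sign of $d_n$, with $\epsilon_n=1$ if $d_n=0$.

\begin{lem}\label{lem:pure}
Let $b$ be a $1$-form pulled back from $\Sigma$. The weight $n$ part of $\ker D^H_b$ has dimension $|d_n|$, and $\sigma$ acts on it as $\epsilon_n$. In particular, $\cK_n\cong\C_{[n]}^{|d_n|}$, and $D_t=\epsilon_n(t-n)$ on $\cK_n$.
\end{lem}

\begin{proof}
On spinors of weight $n$, the operator $D^H_b$ descends to a Dirac operator on $\Sigma$, graded by $\sigma$. This is $\sqrt2(\bar\partial+\bar\partial^*)$ for a holomorphic orbifold line bundle $L$. The two graded parts of its kernel are $H^0(L)$ and $H^1(L)\cong H^0(K_\Sigma\otimes L^{-1})^*$. If both were nonzero, multiplying sections would give a nonzero holomorphic $1$-form on $\Sigma$, which has genus zero. So one of them vanishes. The trace of $\sigma$ on the kernel is an index, and hence does not depend on $b$.
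\end{proof}

\subsection{Spectral flow and the $\Delta$-sequence}

Attach a cylindrical end to $W_\Gamma$. For $t\notin\Z$, consider an invariant operator that agrees with a Dirac operator of $\s(x)$ up to a term of order zero, and equals $\partial_\tau+D_t$ on the end. Its $L^2$ index $J(x,t)\in R(\T)$ depends only on $x$ and $t$. Put $J_i=J(x(i),i-\frac12)$.

\begin{prop}\label{prop:flow}
For all $n\in\Z$ we have $d_n=\Delta(n)$ and $J_n=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pure}, the spectral flow of $D_t$ across $t=i$ is $d_i[\C_{[i]}]$. With Lemma~\ref{lem:step}, this gives
\[
J_{i+1}-J_i=(d_i-\Delta(i))[\C_{[i]}].
\]
Fix $n$. The coefficient of $\C_{[n]}$ in $J_i$ takes one value for all $i\le n$ and one value for all $i>n$, and these differ by $d_n-\Delta(n)$. It suffices to show that this coefficient vanishes for $i=mP$ with $|m|$ large. Recall that $x(mP)=mZ$.

The bundle $\cO(Z)$ has weight $P$ over $S_{v_0}$. It has degree zero on every other $S_v$, so its weights at the two poles of $S_v$ agree. Hence it has weight $P$ at every fixed point. Choose an invariant unitary connection on $\cO(Z)$ equal to $d+iP\eta$ on the end, and write its derivative along $\xi$ as $\cL_\xi+if$. Then $f=P$ on the end and at all fixed points. Let $\beta$ be an invariant cutoff function which vanishes near the fixed points and equals one wherever $f\le P/2$. Adding $i\beta(P-f)\xi^\flat/|\xi|^2$ to the connection, we arrange that $f\ge P/2$ everywhere.

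Take an invariant connection on $\s(0)$ equal to $B_0+i(-\frac12-t_0)\eta$ on the end, and tensor it with the $m$th power of the connection on $\cO(Z)$. Call the result $\nabla$. Its curvature is $O(|m|)$. Its Dirac operator computes $J_{mP}$ once the constant $\delta$ is removed on the end, and this perturbation is bounded independently of $m$. Let $\psi$ be an element of weight $n$ in the $L^2$ kernel or cokernel. The Weitzenb\"ock formula gives
\[
\|\nabla\psi\|^2_{L^2}\le C(1+|m|)\|\psi\|_{L^2}^2.
\]
On the other hand, $\nabla_\xi\psi=i(mf-n)\psi+O(|\psi|)$ pointwise, and $|\xi|$ is bounded. So $\|\nabla\psi\|^2_{L^2}\ge C'm^2\|\psi\|^2_{L^2}$ for large $|m|$, with $C'>0$ independent of $m$. It follows that $\psi=0$ when $|m|$ is large.
\end{proof}

\section{Equivariant lattice homotopy type}

\subsection{The lattice model}\label{subsec:model}

Let $E=\bigoplus_{0\le n<N}\C_{[n]}^{|\Delta(n)|}$. For $0\le i\le N$, define the subrepresentation
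\[
E_i=\bigoplus_{\substack{i\le n<N\\ \Delta(n)>0}}\C_{[n]}^{|\Delta(n)|}\ \oplus\bigoplus_{\substack{0\le n<i\\ \Delta(n)<0}}\C_{[n]}^{|\Delta(n)|}.
\]
One of $E_i$ and $E_{i+1}$ contains the other, and $[E_{i+1}]-[E_i]=-\Delta(i)[\C_{[i]}]$.

\begin{defn}
The \emph{equivariant lattice homotopy type} is $\cH_G(\Gamma,\gamma)=\Sigma^{-E_0}H$, where
\[
H=\hocolim\bigl[E_0^+\leftarrow(E_0\cap E_1)^+\rightarrow E_1^+\leftarrow\cdots\leftarrow(E_{N-1}\cap E_N)^+\rightarrow E_N^+\bigr].
\]
\end{defn}

By~\eqref{eq:signs}, increasing $N$ only suspends $H$ and attaches mapping cylinders that retract away. By Lemma~\ref{lem:step}, $[E_i]-[E_0]=\ind(x(i))-\ind(0)$, and the noncentral terms of $\gamma$ would only insert identity maps into the diagram. So $\cH_G(\Gamma,\gamma)$ is the homotopy colimit of the index spheres along $\gamma$, normalized so that the first is $S^0$. Its restriction to $S^1\times\Z_p$ is the model defined in~\cite{KPT25}. By Proposition~\ref{prop:flow}, we may identify $E$ with $\bigoplus_{0\le n<N}\cK_n$.

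\subsection{Removing the irreducible solutions}

The Chern--Simons--Dirac functional on $V$ is
\[
\tfrac\kappa2(t-t_0)^2+\tfrac12\langle b,*db\rangle+\tfrac12\bigl\langle\phi,(D_t+\delta+\sigma(b))\phi\bigr\rangle,
\]
with $L^2$ inner products. Since $\kappa>0$, we can choose a smooth function $g\colon\R\to\R$ such that
\begin{itemize}
\item $g=0$ on $[0,N-1]$, with $g'<0$ to the left of this interval and $g'>0$ to the right;
\item $h(t)=g'(t)-\kappa(t-t_0)$ has compact support.
\end{itemize}
For $s\in[0,1]$, put
\[
F_s(t,b,\phi)=g(t)+\tfrac12\langle b,*db\rangle+\tfrac12\bigl\langle\phi,(D_t+s\sigma(b))\phi\bigr\rangle,
\]
and let $\nabla F_s$ be its $L^2$ gradient on $V$. We use the two admissible paths
\[
\cX_s=\cX+s\,\bigl(h(t)\eta,\,-\delta\phi\bigr),\qquad \cY_s=\nabla F_s+s\,\bigl(0,\,i\zeta(\phi)\phi\bigr).
\]
They satisfy $\cX_0=\cX$, $\cX_1=\cY_1$ and $\cY_0=\nabla F_0$. Let $\ell\subset V$ be the segment $\{0\le t\le N-1,\ b=0,\ \phi=0\}$.

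\begin{lem}\label{lem:bound}
There is an $R$ such that, for every $s$, all bounded trajectories of $\cX_s$ lie in $B(R)$.
\end{lem}

\begin{proof}
Let $(a,\phi)$ be a bounded trajectory. It is bounded in every $L^2_m$, and differentiating the equation shows that all its derivatives on $\R\times Y$ are bounded. For the connection $A=B_0+ia+i\zeta(\phi)\,d\tau$, the equations read
\[
(\nabla_\tau+\dd_a)\phi=s\delta\phi,\qquad \dot a-d\zeta(\phi)+*da=-q(\phi)-sh(t)\eta.
\]
Apply $-\nabla_\tau+\dd_a$ to the first equation. Using the Weitzenb\"ock formula and the second equation, we get
\[
\nabla_A^*\nabla_A\phi+\tfrac14\mathrm{scal}\cdot\phi+\sigma\bigl(q(\phi)+sh(t)\eta\bigr)\phi=s^2\delta^2\phi-2s\delta\,\nabla_\tau\phi.
\]
Pairing with $\phi$ shows that $w=|\phi|^2$ satisfies
\[
d^*dw+2s\delta\,\partial_\tau w+w^2\le C_0w
\]
on $\R\times Y$, where $C_0$ depends only on the metric and $\sup|h|$. Some limit of translates of $w$ attains the value $\sup w$ and satisfies the same inequality. Hence $w\le C_0$.

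The remaining bounds are uniform in $\tau$, in $s$ and in the trajectory. They come from applying~\eqref{eq:smoothing} to
\[
\dot a+*da=-\pi q(\phi)-sh(t)\eta,\qquad \dot\phi+\dd_0\phi=-\bigl(\sigma(a)+i\zeta(\phi)-s\delta\bigr)\phi.
\]
Since $b_1(Y)=0$, the operator $*d$ has no kernel on coclosed forms. So the first equation bounds $a$ in $L^2_\theta$, and then the second bounds $\phi$ in $L^2_\theta$. As $L^2_\theta\cap C^0$ is an algebra, $q(\phi)$ is bounded in $L^2_\theta$. Hence $a$ and $\zeta(\phi)$ are bounded in $L^2_{2\theta}\subset C^0$, and the second equation bounds $\phi$ in $L^2_{2\theta}$. Because $2\theta>3/2$, we can now iterate~\eqref{eq:smoothing} up to $L^2_k$.
\end{proof}

\begin{lem}\label{lem:critical}
For every $s$, the critical set of $F_s$ is $\ell$, and every bounded trajectory of $\cY_s$ is a stationary point in $\ell$.
\end{lem}

\begin{proof}
The points of $\ell$ are critical. Conversely, let $(t,b,\phi)$ be critical, and put $a=(t-t_0)\eta+sb$. Then $(\dd_a-\delta)\phi=0$, so $q=q(\phi)$ is coclosed by~\eqref{eq:gauge}. The other two equations are
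\[
*db=-s\bigl(q-\langle q,\eta\rangle_{L^2}\,\eta\bigr),\qquad g'(t)+\tfrac12\langle\sigma\phi,\phi\rangle_{L^2}=0.
\]
Thus $(*da)^H=-s^2q^H$, and~\eqref{eq:moy} gives
\[
0=\|(\dd_a-\delta)\phi\|^2=\|D^V_a\phi\|^2+\|D^H_a\phi\|^2+2s^2\|q^H\|^2.
\]
So $D^V_a\phi=D^H_a\phi=0$ and $(*db)^H=-sq^H=0$. The last equation says that $\iota_\xi db=0$. Then $\cL_\xi b=d(b(\xi))$ is both exact and coclosed, so it vanishes. Therefore $b(\xi)$ is constant, and the constant is $\langle b,\eta\rangle_{L^2}=0$. Hence $b$ is pulled back from $\Sigma$, and $D^V_a=\sigma\,(t-\sw)$.

Suppose that $\phi\ne0$. Then $t$ is an integer $n$, and $\phi$ is an element of weight $n$ in $\ker D^H_{sb}$. By Lemma~\ref{lem:pure}, $d_n\ne0$ and
\[
g'(n)+\tfrac12\epsilon_n\|\phi\|_{L^2}^2=0.
\]
But $d_n=\Delta(n)$, so~\eqref{eq:signs} and the choice of $g$ give $\epsilon_ng'(n)\ge0$. This is a contradiction. Hence $\phi=0$, and then $b=0$ and $g'(t)=0$.

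Along a trajectory of $\cY_s$, identity~\eqref{eq:gauge} gives
\[
\tfrac{d}{d\tau}F_s=-\|\nabla F_s\|_{L^2}^2-s\|d\zeta(\phi)\|_{L^2}^2.
\]
A bounded trajectory is precompact in every $L^2_m$, so it accumulates at critical points as $\tau\to\pm\infty$. Since $F_s=0$ on $\ell$, the monotone function $F_s$ is zero along the whole trajectory. So the trajectory lies in $\ell$, where $\cY_s$ vanishes.
\end{proof}

\subsection{The Conley index of the segment}

Take $\lambda=\delta-\Lambda$ and $\mu=\delta+\Lambda$, with $\Lambda$ large and neither number an eigenvalue of $l$. By Lemmas~\ref{lem:continuation}, \ref{lem:bound} and~\ref{lem:critical}, we may compute $I^\mu_\lambda$ using $\nabla F_0$ in place of $\cX$.

The spinor part $U$ of $V^\mu_\lambda$ is the sum of the eigenspaces of $D_{t_0}^2$ with eigenvalue less than $\Lambda^2$. By~\eqref{eq:square}, it is preserved by $\sigma$, $\sw$ and every $D_t$. For large $\Lambda$ we have $E\subset U$ and $\eta\in V^\mu_\lambda$. Thus $\nabla F_0$ is tangent to $V^\mu_\lambda$, and the critical set of $F_0$ on $V^\mu_\lambda$ is $\ell$. If all critical points of a gradient flow in a compact set have the same value, then they are its only complete trajectories in that set. So $I^\mu_\lambda$ is the Conley index of $\ell$ for the downward gradient flow of $F_0$ on $V^\mu_\lambda$.

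Write $U=E\oplus U'$ orthogonally and $\phi=\sum_nz_n+\phi'$, with $z_n\in\cK_n$ and $0\le n<N$. Let $U'_-$ be the negative space of $D_{-1/2}$ on $U'$, and let $V^0_\lambda(\R)$ and $V^0_\lambda(\C)$ be the form and spinor parts of $V^0_\lambda$.

\begin{prop}\label{prop:conley}
There is a based $G$-homotopy equivalence $I^\mu_\lambda\simeq\bigl(V^0_\lambda(\R)\oplus U'_-\bigr)^+\wedge H$.
\end{prop}

\begin{proof}
\noindent\emph{Step 1: splitting off a quadratic form.}
In these coordinates,
\[
F_0=g(t)+\tfrac12\sum_n\epsilon_n(t-n)|z_n|^2+\tfrac12\langle b,*db\rangle+\tfrac12\langle\phi',D_t\phi'\rangle.
\]
Choose a smooth odd nondecreasing function $u$ with $u'(0)=1$ which is constant on $[\frac12,\infty)$. Deform $F_0$ linearly to $F+Q$, where
\[
F=g(t)+\tfrac12\sum_n\epsilon_nu(t-n)|z_n|^2,\qquad Q=\tfrac12\langle b,*db\rangle+\tfrac12\langle\phi',D_{-1/2}\phi'\rangle.
\]
Over the interval $\mathbb I=[-\frac12,N-\frac12]$, the critical set remains $\ell$. Indeed, the operator on $U'$ is always $D_{t'}$ for some $t'\in\mathbb I$, and so is invertible. Hence $b=\phi'=0$ at a critical point. If $z_n\ne0$ there, then $t=n$ and the other $z_m$ vanish, so the $t$-derivative is $\frac12\epsilon_n|z_n|^2\neq0$.

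All these functions vanish on $\ell$, so the product of $\mathbb I$ with a closed ball is an isolating neighborhood throughout. The form $Q$ is nondegenerate, with negative space $V^0_\lambda(\R)\oplus U'_-$. It remains to show that the index of $\ell$ for $F$ on $\R\times E$ is $H$.

\smallskip
\noindent\emph{Step 2: an index pair.}
The flow of $F$ is
\[
\dot t=-g'(t)-\tfrac12\sum_n\epsilon_nu'(t-n)|z_n|^2,\qquad \dot z_n=-\epsilon_nu(t-n)z_n.
\]
Put
\begin{align*}
\sN&=\{(t,z)\mid t\in\mathbb I\text{ and }|z_n|\le1\text{ for all }n\},\\
\sL&=\{(t,z)\in\sN\mid |z_n|=1\text{ and }\epsilon_n(t-n)\le0\text{ for some }n\}.
\end{align*}
At the ends of $\mathbb I$, we have $\dot t=-g'(t)$, which points strictly inward. On the face $|z_n|=1$, the flow points strictly inward if $\epsilon_n(t-n)>0$ and strictly outward if $\epsilon_n(t-n)<0$. If $t=n$ on this face, then $\dot t=-\epsilon_n/2$, so $\epsilon_n(t-n)$ becomes negative and $|z_n|$ grows. Thus the points of the closed set $\sL$ leave $\sN$ immediately, and all other points stay for a positive time. So $(\sN,\sL)$ is an index pair for $\ell$.

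\smallskip
\noindent\emph{Step 3: retracting to the lattice model.}
Let
\[
\sN'=\{(t,z)\in\sN\mid z_n=0\text{ whenever }\epsilon_n(t-n)>-\tfrac12\},\qquad \sL'=\sN'\cap\sL.
\]
The fiber of $\sN'$ over $t=i-\frac12$ is the unit polydisk of $E_i$. Over $i-\frac12<t<i+\frac12$ it is the unit polydisk of $E_i\cap E_{i+1}$. The fibers of $\sL'$ are the boundaries of these polydisks. Hence $\sN'/\sL'$ is $H$.

Choose a continuous nondecreasing map $r\colon\mathbb I\to\mathbb I$ equal to $n-\epsilon_n/2$ on each $[n-\frac14,n+\frac14]$. Then $\epsilon_n(t-n)\le\frac14$ implies $\epsilon_n(r(t)-n)\le-\frac12$. Choose a continuous function $\beta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac14,\infty)$, and set
\[
\Phi(t,z)=\Bigl(r(t),\ \bigl(\beta(\epsilon_n(t-n))\,z_n\bigr)_n\Bigr).
\]
This $G$-map sends $\sN$ into $\sN'$, and the straight-line homotopy from the identity to $\Phi$ preserves $\sN$, $\sL$ and $\sN'$. Therefore $\sN'/\sL'\to\sN/\sL$ is a $G$-homotopy equivalence.
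\end{proof}

\subsection{The comparison theorem}

We first state the result for the whole torus $G$. No prime is involved.

\begin{thm}\label{thm:torus}
Let $Y$ be a Seifert fibered rational homology sphere over $S^2$, oriented as $\partial W_\Gamma$, and let $\s$ be any $\Spinc$ structure on $Y$. There is a $G$-equivariant stable homotopy equivalence
\[
\bigl(\ind^{\mathrm{APS}}\dirac_{W_\Gamma,\s_1}\bigr)^+\wedge\cH_G(\Gamma,\gamma)\simeq\Sigma^{-V^0_\lambda}I^\mu_\lambda.
\]
\end{thm}

\begin{proof}
The negative space of $D_{-1/2}$ on $U$ is $E_0\oplus U'_-$. The linear path from $\dd_0=D_{t_0}+\delta$ to $D_{-1/2}$ preserves $U$. It is invertible on $U^\perp$ once $\Lambda>|\delta|+|t_0+\frac12|$. Its spectral flow is therefore
\[
J_0-\ind^{\mathrm{APS}}\dirac_{W_\Gamma,\s_1}=[V^0_\lambda(\C)]-[E_0]-[U'_-].
\]
By Proposition~\ref{prop:flow}, $J_0=0$. Hence
\[
[U'_-]-[V^0_\lambda(\C)]=\ind^{\mathrm{APS}}\dirac_{W_\Gamma,\s_1}-[E_0].
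\]
Now desuspend Proposition~\ref{prop:conley} by $V^0_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $\s$ be the structure underlying $\tilde\s$. By averaging, $\tilde\s$ has an invariant connection with flat determinant. This connection is gauge equivalent to $B_0$ because $b_1(Y)=0$, so we may assume that the given $\Z_p$-action preserves $B_0$. It then differs from the restriction of our $\T$-action by constant gauge transformations, that is, by a character $z\mapsto z^j$.

Restrict $\gamma$, $\cH_G(\Gamma,\gamma)$ and Theorem~\ref{thm:torus} along
\[
S^1\times\Z_p\longrightarrow G,\qquad (u,z)\longmapsto(uz^j,z).
\]
Every term of $\gamma$ now extends $\tilde\s$, and each label $[n]$ becomes $[n+j]\in\Z_p$. Desuspending both sides by $\mathbf n$ and using~\eqref{eq:swf} gives $\mathcal T$.

Now forget the $\Z_p$-action. By Lemma~\ref{lem:step}, the sphere of the source over $x(i)$ has complex dimension $\frac18\bigl(c_1(\s(x(i)))^2+|V(\Gamma)|\bigr)$. Composing the inclusions along each monotone stretch of these dimensions leaves one sphere for each leaf of N\'emethi's graded root, and one cylinder for each angle between consecutive leaves. This is the ordinary lattice model of~\cite[Section~2.2]{DSS23}.

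The corollary follows from the Thom isomorphism, and from the fact that an equivariant equivalence induces equivalences on geometric fixed points.
\end{proof}

\subsection{A sanity check: $\Sigma(2,3,19)$}

Here N\'emethi's formula~\cite[Section~11]{Nem05} reads
\[
\Delta(n)=1+n-\lceil n/2\rceil-\lceil n/3\rceil-\lceil 3n/19\rceil,
\]
and we may take $N=14$. For $0\le n<14$, the value is $1$ at $n=0,6,12$, is $-1$ at $n=1,7,13$, and is zero otherwise. The four leaves correspond to
\begin{align*}
E_0&=\C_{[0]}\oplus\C_{[6]}\oplus\C_{[12]},& E_2&=\C_{[1]}\oplus\C_{[6]}\oplus\C_{[12]},\\
E_8&=\C_{[1]}\oplus\C_{[7]}\oplus\C_{[12]},& E_{14}&=\C_{[1]}\oplus\C_{[7]}\oplus\C_{[13]},
\end{align*}
and consecutive ones are joined along their intersections. This agrees with the model found in~\cite{KPT25}.

In general, the subgroup $\{(z^{-j},z)\mid z\in\Z_p\}\subset G$ fixes exactly those summands $\C_{[n]}$ with $n\equiv j\pmod p$. For $0\le j<p$, its fixed set in $I^\mu_\lambda$ is therefore, up to suspension, the lattice model of the subsequence $(\Delta(j+pi))_{i\ge0}$. In the example with $p=2$, neither subsequence changes sign before $N$. So both fixed sets in the Conley index itself are homotopy spheres.

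\end{document}
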